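# Testing matrix groups for imprimitivity in polynomial time

Claude

*Autonomous unpublished manuscript*

### *Abstract*

We show that a system of imprimitivity for an irreducible matrix group over a finite field can be found, whenever one exists, in randomized polynomial time. No oracle for factoring or discrete logarithms is needed, and there is no restriction on the characteristic or the composition factors. The proof uses Clifford theory and the classification of finite simple groups.

## 1. *Introduction*

Let $V$ be a vector space over a finite field, and let $G$ be an irreducible subgroup of $GL(V)$. A *system* (of imprimitivity) for $G$ is a decomposition
$$V=W_1\oplus\cdots\oplus W_m,\qquad m\ge2,$$
into non-zero subspaces, called blocks, that are permuted by $G$. The group is imprimitive if it has a system, or equivalently if $V$ is induced from a proper subgroup.

The imprimitive groups form the second of Aschbacher's classes [**1**]. Deciding membership of these classes from generating matrices is a basic problem of matrix group recognition [**17**]. The first class, the reducible groups, can be recognised in polynomial time [**18**], and there is a polynomial-time reduction for the semilinear and subfield classes [**9**]. For imprimitivity, Holt, Leedham-Green, O'Brien and Rees gave a practical algorithm in 1996 [**12**]. As far as we know, no polynomial bound has been proved for this or any other general test.

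The order and membership problems have been solved in polynomial time by Babai, Beals and Seress, in odd characteristic and with oracles for factoring and discrete logarithms [**5**]. With such oracles, and some restrictions on the group, composition factors can be constructed too [**11**]. These results do not require a decision on imprimitivity. The recent work [**20**] on group isomorphism does treat imprimitive systems, but allows time polynomial in $|V|$.

There are two difficulties. The first is that a system need not come from the homogeneous components of a normal subgroup, since a simple group can be imprimitive. The second is that $G$ may have composition factors in which we cannot compute efficiently.

**Definition.** Throughout, $F$ is the field of $q$ elements, $V=F^n$, and $G\le GL(V)$ is an irreducible group given by a list $X$ of generators. *Polynomial time* means time polynomial in $n$, $\log q$ and $|X|$, and in $\log(1/\varepsilon)$ when an error probability $\varepsilon$ is prescribed.

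**Theorem 1.1.** *There is a randomized polynomial-time algorithm that either returns a system for $G$ or reports that $G$ is primitive. A returned system is always correct. If $G$ is imprimitive, a system is returned with probability at least $1-\varepsilon$. In particular, imprimitivity of irreducible matrix groups over finite fields is in* RP.

**Theorem 1.2.** *The following can be done in polynomial time, with error probability at most $\varepsilon$.*

*(a) Find a subgroup $H\le G$ and a primitive $H$-submodule $W\le V$ from which $V$ is induced.*

*(b) For $G$ absolutely irreducible, decide whether $G$ is imprimitive over the algebraic closure of $F$.*

The algorithm looks for normal subgroups that fix every block of an unknown system, and passes to their fixed algebras in $\operatorname{End}(V)$. Each such step halves a dimension and costs at most two coin tosses. Only the simple groups involved in the action on the blocks need to be analysed, and they have subgroups of index at most $n$.

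Two of the tools come from earlier work. The test of a normal subgroup by Clifford theory underlies the procedure SMASH of [**13**]. The use of small conjugacy classes, and the commutator technique called blind descent, are due to Beals and Babai [**7**, **4**].

Section 2 lists the results that we quote and proves three lemmas about fixed algebras. Section 3 concerns simple groups, and Section 4 constructs normal subgroups. Sections 5 and 6 recover the stabilizer of a block, in two cases that depend on the socle of the group induced on the blocks. Theorem 1.1 is proved in Section 7 and Theorem 1.2 in Section 8.

## 2. *Preliminaries*

Subgroups are always given by generators. The following tasks can be done in randomized polynomial time.

**(A1)** Find a composition series of a module for a matrix algebra over $F$, and the primitive central idempotents of a semisimple algebra [**18**].

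**(A2)** In a matrix group $K$ over $F$, find normal closures [**6**], and produce a random element that takes each value with probability at least $1/(2|K|)$ [**3**].

**(A3)** In a permutation group, test membership and find uniform random elements and a presentation, with relators given as straight-line programs. Find the socle, its non-abelian simple factors, a chief series, and a minimal normal subgroup inside a given normal subgroup. Find the centralizer of a normal subgroup or chief factor, and the intersection of a subgroup with a normal subgroup [**14**, **19**].

**(A4)** Given an action of a matrix group on a set of polynomial size, find the kernel and preimages of subgroups. This follows from (A2) and (A3), because the kernel is the normal closure of the evaluated relators.

The error probabilities can be made exponentially small, and we ignore them until Section 7. We also use three consequences of the classification.

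**(G1)** Finite simple groups are 2-generated [**2**], and almost simple groups are 3-generated [**10**].

**(G2)** If $U$ is a faithful irreducible module for a finite group $K$ over a finite prime field, then $|H^1(K,U)|<|U|$ [**2**].

**(G3)** There is an absolute constant $b$ such that $b$ uniform random elements of any maximal subgroup of an almost simple group generate that subgroup with probability at least $1/2$ [**8**].

A *commutant* is an algebra $C=\operatorname{End}_{N_0}(V)$ with $N_0$ normal in $G$. It is given by a basis, and $N_0$ need not be known. Let $G_C\le GL(C)$ be the group induced by $G$ acting by conjugation. With each element of $G_C$ that we compute, we keep a preimage in $G$. If $M$ is normal in $G_C$, the fixed algebra $C^M$ is the commutant of the full preimage of $M$. It can be found by solving linear equations.

By Clifford's theorem every commutant is semisimple. If it is not simple, the images of its primitive central idempotents form a system, which (A1) finds. We call this the *Clifford test*.

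**Lemma 2.1.** *If $C'\subsetneq C$ are commutants and $C'$ is simple, then $\dim_F C\ge2\dim_F C'$.*

*Proof.* Write $C'=M_a(F')$. The quotient $C/C'$ is a non-zero unital module for $C'\otimes_F(C')^{\rm op}$, which is a product of copies of $M_{a^2}(F')$. Its dimension is therefore at least $a^2[F':F]=\dim_F C'$. ∎

**Lemma 2.2.** *Let $C$ be a simple commutant, and let $E$ be a normal elementary abelian $r$-subgroup of $G_C$, where $r\le n$. In polynomial time we can either find a system or list the elements of $E$. In the second case $|E|\le n^4$.*

*Proof.* Let $Z$ be the centre of $C$, and $E_0$ the kernel of the action of $E$ on $Z$. Since $\operatorname{Gal}(Z/F)$ is cyclic, $|E:E_0|\le r$, and Schreier generators give $E_0$. Apply the Clifford test to $C^{E_0}$. We may suppose that this algebra is simple, so that its centre $Z'$ is a field containing $Z$.

By the Skolem–Noether theorem, each $e\in E_0$ is conjugation by a unit $u_e$ of $C$, unique up to $Z^\times$. The commutators $[u_e,u_f]$ lie in $Z^\times$ and define an alternating pairing on $E_0$. Let $R$ be its radical.

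For $e\in R$, the unit $u_e$ lies in $C^{E_0}$ and centralizes it. Hence $R$ embeds in the cyclic group $(Z')^\times/Z^\times$, and $|R|\le r$. As $e$ runs through coset representatives for $R$, the $u_e$ are eigenvectors for $E_0$ with distinct characters. They are linearly independent over $Z$, so $|E_0:R|\le n^2$. Thus $|E|\le r^2n^2\le n^4$. ∎

For the analysis, suppose that $G$ is imprimitive. It permutes the blocks of any system transitively. After merging blocks, we may fix a system $W_1,\ldots,W_m$ on which it acts primitively. Write
$$\pi:G\to\operatorname{Sym}(m),\qquad P=\pi(G),\qquad N=\ker\pi,\qquad H=\operatorname{Stab}_G(W_1).$$
The algorithm will guess $m$, and is not given the other data.

Call a commutant $C$ *compatible* if it contains the projections onto the $W_i$. In that case $\pi$ factors through $G_C$, and we also write $N$ and $H$ for the images of these subgroups in $G_C$. If $M\le N$ is normal in $G_C$, then $C^M$ is again compatible.

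**Lemma 2.3.** *Given a compatible commutant $C$ and a conjugate of $H$ in $G_C$, we can find a system in polynomial time.*

*Proof.* After renumbering the blocks, the given subgroup is $H$. Write $C=\operatorname{End}_{N_0}(V)$, and compute the centralizer $A$ of $C$ in $\operatorname{End}(V)$. By the double centralizer theorem, $A$ is the span of $N_0$. It contains the kernel of $G\to G_C$, and this kernel lies between $N_0$ and $N$. So $A$ and the preimages of the given generators generate the enveloping algebra of $H\le G$.

Find the composition factors of $V$ as an $H$-module, and the homomorphisms from each of them to $V$. This gives a non-zero $H$-submodule $W$ of least dimension, so $\dim W\le n/m$. The translates of $W$ by $m$ coset representatives for $H$ span $V$, because $G$ is irreducible. By dimension their sum is direct. ∎

## 3. *On simple groups*

For a non-abelian finite simple group $T$, let $\mu(T)$ be the least index of a proper subgroup.

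**Lemma 3.1.** *If $T$ is a quotient of a subgroup of $\operatorname{Sym}(m)$, then $\mu(T)\le m$.*

*Proof.* Take a subgroup of least order that maps onto $T$. The stabilizer of a point that it moves has proper image in $T$, of index at most $m$. ∎

**Lemma 3.2.** *There is an absolute integer constant $c$ with the following property. For every $T$, writing $\mu=\mu(T)$, we have $|\operatorname{Out}T|\le\mu^c$, and there is $g\in T$ such that $|C_T(g)|\le\mu^c$ and some non-identity power of $g$ has at most $\mu^c$ conjugates.*

*Proof.* We use the classification, and may ignore finitely many groups.

Let $T=A_k$ with $k\ge13$, so that $\mu=k$ and $|\operatorname{Out}T|=2$. Choose $l$ prime to 6 with $k-6\le l\le k-3$. Let $g$ be the product of an $l$-cycle and a disjoint 3-cycle. Then $|C_T(g)|\le18l$, and $g^l$ is a 3-cycle.

Now let $T$ be of Lie type, of rank $l$ over the field of $q_0$ elements. The bounds of Landazuri and Seitz [**15**] on character degrees give $\mu\ge q_0^{\delta l}$ for an absolute constant $\delta>0$. It is therefore enough to obtain bounds of the form $q_0^{O(l)}$. The known order of $\operatorname{Out}T$ satisfies such a bound. If $l$ is bounded then so does $|T|$, and any $g\ne1$ will do.

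There remain the classical groups whose natural module has dimension $d\ge20$ over a field of order $Q$, where $Q$ is $q_0$ or $q_0^2$. Write this module as $U\oplus U'$, with the sum orthogonal when there is a form. Choose the summands as follows:

- in the linear and symplectic cases, $\dim U=2$;
- in the unitary case, $\dim U$ is 2 or 3 and $\dim U'$ is odd;
- in the orthogonal case, $\dim U$ is 5 or 6, and $U'$ has even dimension and minus type.

The corresponding group $SL$, $Sp$, $SU$ or $\Omega$ on $U$ contains a unipotent element $u\ne1$. The group on $U'$ contains an element $y$ whose order $e$ is a primitive prime divisor of $Q^{\dim U'}-1$. This element is irreducible on $U'$.

The minimal polynomials of $u$ and $y$ are coprime, so the centralizer of $u\oplus y$ in $GL_d(Q)$ has order at most $Q^{36+d}$. The power $(u\oplus y)^e=u^e\oplus1$ is not scalar, and differs from the identity by a matrix of rank at most 6. It therefore has at most $Q^{12d}$ conjugates. Neither centralizer orders nor class sizes increase on passing to a quotient. So we may take $g$ to be the image of $u\oplus y$ in $T$. ∎

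## 4. *Finding normal subgroups*

In Sections 4, 5 and 6, $C$ is a simple compatible commutant, $\Gamma=G_C$, and $m$ is known. Note that $\log_2|\Gamma|\le n^2\log_2q$.

Recall that a non-trivial abelian normal subgroup of the primitive group $P$ is elementary abelian, regular and self-centralizing. If $m$ is a prime power, let $r$ be its prime divisor.

**Proposition 4.1.** *Given a non-trivial normal subgroup $L$ of $\Gamma$, we can find one of the following in polynomial time, with any prescribed error probability:*

*(a) a system for $G$;*

*(b) a non-trivial normal subgroup of $\Gamma$ contained in $N$;*

*(c) a minimal normal subgroup $M$ of $\Gamma$ contained in $L$, together with $C_\Gamma(M)$ and, if $M$ is non-abelian, a permutation representation of $\Gamma$ of degree at most $n^{2c+2}$ that is faithful on $M$.*

*The algorithm states which case has occurred.*

*Proof.* Call a non-identity element *small* if it has at most $n^{2c+2}$ conjugates in $\Gamma$. This can be tested by listing conjugates. We construct non-trivial subgroups $L=K_0\trianglerighteq K_1\trianglerighteq\cdots$, and stop if some $K_j$ is abelian or if we meet a small element.

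*One step.* Let $K=K_j$ be non-abelian. Form a list containing the commutators of the generators of $K$. Add to it the elements
$$x=g^e\qquad\text{and}\qquad[x,h]$$
for polynomially many independent random choices of $g,h\in K$ and $1\le e\le n^c$. Delete all occurrences of the identity. If the list contains a small element, stop. If it contains a central element $z$ of $K$, put $K_{j+1}=\langle z\rangle$.

Otherwise let $a$ be the first entry, and treat each further entry $z$ in turn. If $a$ fails to commute with some generator $z'$ of the normal closure $\langle z^K\rangle$, replace $a$ by $[a,z']$. If not, leave $a$ unchanged. At the end put $K_{j+1}=\langle a^K\rangle$.

In the first case the new $a$ lies in the normal closures of both $a$ and $z$. In the second case $a$ lies in $C_K(\langle z^K\rangle)$, a proper normal subgroup because $z$ is not central. It follows that $K_{j+1}<K$ whenever some entry of the list lies in a proper normal subgroup of $K$.

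*Claim.* If $\pi(K)\ne1$, then with high probability the list contains a small element or an element of a proper normal subgroup of $K$.

If $K$ is not perfect, a non-trivial commutator of two generators has the second property. So let $K$ be perfect. Then $\pi(K)$ has a non-abelian simple quotient $T=K/J$, and $\mu(T)\le n$ by Lemma 3.1. The element supplied by Lemma 3.2 has order at most $n^c$. So with probability at least $n^{-2c}/2$, the image $\bar x$ of $x$ in $T$ is non-trivial and has at most $n^c$ conjugates. Suppose that this happens. Let $K^*$ be the preimage of $C_T(\bar x)$, so that
$$C_K(x)\le K^*,\qquad |K:K^*|\le n^c.$$

If $C_K(x)\ne K^*$, then $h\in K^*\setminus C_K(x)$ with probability at least $n^{-c}/4$. For such $h$ we have $1\ne[x,h]\in J$.

If $C_K(x)=K^*$, then $x$ centralizes $J$ and has at most $n^c$ conjugates in $K$. When $J$ is not central in $K$, this puts $x$ in the proper normal subgroup $C_K(J)$.

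When $J$ is central, $K$ is quasisimple and subnormal, so it is a component of $\Gamma$. Its distinct conjugates commute with each other, and their images in $P$ are non-abelian. Multiplying these images together one at a time gives a strictly increasing chain. Hence $K$ has at most $\log_2|P|\le n^2$ conjugates. Since $\operatorname{Aut}K$ embeds in $\operatorname{Aut}T$, the $N_\Gamma(K)$-class of $x$ is a union of at most $|\operatorname{Out}T|\le n^c$ classes of $K$, all of the same size. Thus $x$ is small.

Each trial therefore succeeds with probability at least $n^{-3c}/8$, which proves the claim.

*The outcome.* Allow more than $n^2\log_2q$ steps. If the process does not stop, the chain cannot have descended strictly at every step. By the claim, some $K_j$ lies in $N$, and so does the last term. The normal closure of the last term in $\Gamma$ gives (b).

Suppose that we find a small element $x$. Put $B=\langle x^\Gamma\rangle\le L$, and let $\rho$ be the action of $\Gamma$ on $x^\Gamma$. By (A4) we can find $Z(B)$, which is the kernel of $\rho$ on $B$. If it is trivial, use $\rho$ to find a minimal normal subgroup $M\le B$ of $\Gamma$. As $\rho$ is faithful on $M$, the group $C_\Gamma(M)$ is the preimage of the centralizer of $\rho(M)$ in $\rho(\Gamma)$. This gives (c).

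In the remaining cases we have a non-trivial abelian normal subgroup $A\le L$ of $\Gamma$. If $Z(B)\ne1$, take $A=Z(B)$. If some $K_j$ is abelian, its normal closure lies in the Fitting subgroup of $\Gamma$, and we take the last non-trivial term of the derived series of that closure.

If $m$ is not a prime power then $A\le N$. If it is, then $A^r\le N$. So we obtain (b) unless $A$ is an elementary abelian $r$-group. In that case Lemma 2.2 gives either a system or a list of the elements of $A$. From the list we find a minimal normal subgroup $M\le A$, and then $C_\Gamma(M)$ as the kernel of the action on $M$. ∎

## 5. *When the socle is abelian*

**Proposition 5.1.** *Suppose that we are given an abelian minimal normal subgroup $M$ of $\Gamma$ with $M\cap N=1$, and its centralizer $E$. There is a polynomial-time algorithm which, with probability at least $n^{-6}$, returns a system, or a non-trivial normal subgroup of $\Gamma$ contained in $N$, or the subgroup $H$. The first two outcomes involve no guessing.*

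*Proof.* The group $\pi(M)$ is regular and self-centralizing, and $N$ centralizes $M$. Hence $|M|=m$ and $E=M\times N$. The normal subgroup $[E,E]E^r$ lies in $N$, and we return it if it is non-trivial. Otherwise $E$ is elementary abelian. By Lemma 2.2 we may suppose that it has been listed and that $|E|\le n^4$.

Choose a uniform random homomorphism $\chi:E\to\mathbf Z/r$. With probability at least $n^{-4}$, it is non-zero and vanishes on $N$. Since $E/N$ is an irreducible $\Gamma$-module, $N$ is then the largest submodule of $E$ contained in $\ker\chi$. We compute this submodule by linear algebra.

Now $H/N$ is a complement to $E/N$ in $\Gamma/N$. The group $\Gamma/E$ acts faithfully on the set $M$. So we can find a presentation of it on the images of the generators $g_1,\ldots,g_t$ of $\Gamma$. The complements correspond to the tuples $(v_i)\in(E/N)^t$ such that
$$w(g_1v_1,\ldots,g_tv_t)=1\quad\text{in }\Gamma/N$$
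for each relator $w$. These are inhomogeneous linear equations over $\mathbf F_r$. Their coefficients are found by evaluating at zero and at the basis vectors.

The number of solutions is $|Z^1(\Gamma/E,E/N)|$, which is less than $m^2$ by (G2). Choose a uniform random solution, and return the subgroup generated by $N$ and lifts of the $g_iv_i$. This is $H$ with probability at least $m^{-2}$. ∎

## 6. *When the socle is not abelian*

**Proposition 6.1.** *Suppose that $N=1$, that $\Gamma$ has non-abelian socle, and that we are given a faithful permutation representation of $\Gamma$ of polynomial degree. There is a polynomial-time algorithm that returns a conjugate of $H$ with probability at least $m^{-c'}$, for an absolute constant $c'$.*

*Proof.* Identify $\Gamma$ with $P$, and compute its socle $S=T_1\times\cdots\times T_s$, where each $T_i$ is isomorphic to a simple group $T$. Put $P_i=N_P(T_i)$, a point stabilizer for the action on the factors.

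By the O'Nan–Scott theorem [**16**], $2^s\le m$ and one of the following holds.

(i) $H\cap S=R_1\times\cdots\times R_s$, with $1<R_i<T_i$. For each $i$ there is a subgroup $Y_i$ of index $|T_i:R_i|$ in $P_i$, containing $C_P(T_i)$, such that $Y_i\cap T_i=R_i$ and $Y_i/C_P(T_i)$ is maximal in the almost simple group $P_i/C_P(T_i)$.

(ii) The factors are partitioned into sets of equal size, at least two, which $P$ permutes transitively. The group $H\cap S$ is a product of full diagonal subgroups, one for each part.

(iii) $H\cap S=1$, the group $H$ permutes the factors transitively, and $N_H(T_1)$ induces every inner automorphism of $T_1$.

We guess the case. In the first two cases it is enough to find $H\cap S$. Indeed $H$ is maximal and core-free, so $H=N_P(H\cap S)$. This normalizer can be computed from the action on the $m$ conjugates of $H\cap S$.

*Case* (i). For each $i$, choose $b$ uniform random elements of $P_i$. By (G3), they generate $Y_i$ together with $C_P(T_i)$ with probability at least $|T_i:R_i|^{-b}/2$. Intersecting with $T_i$ then gives $R_i$. The product of the indices $|T_i:R_i|$ is $m$, so we obtain $H\cap S$ with probability at least $2^{-s}m^{-b}$.

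*Case* (ii). Here $|S|\le m^2$. Guess one part of the partition, and take its $P$-orbit. For each part, choose two uniform random elements in the product of its factors. By (G1), these elements together generate $H\cap S$ with probability at least $2^{-s}|S|^{-2}\ge m^{-5}$.

*Case* (iii). Here $m=|T|^s$. Put $Q=N_H(T_1)T_2\cdots T_s$. This is a complement to $T_1$ in $P_1$, and we begin by finding it.

Let $K$ be the kernel of the action of $P_1$ on $P_1/Q$. Identify the cosets with $T_1$. Then $P_1/K$ is a subgroup of the holomorph of $T$ that contains all left and right translations. These form two minimal normal subgroups, whose product has trivial centralizer. Therefore
$$K=C_{P_1}(T_1)\cap C_{P_1}(Y)$$
for some chief factor $Y$ of $P_1$. By the Jordan–Hölder theorem, $Y$ may be taken from any fixed chief series. There are at most $\log_2|P|\le m^2$ choices, and we guess one.

The group $Q/K$ is almost simple, and $|P_1:K|\le|T|\,|\operatorname{Aut}T|\le m^3$. By (G1), three uniform random elements of $P_1$ generate $Q$ together with $K$ with probability at least $m^{-9}$.

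Given $Q$, construct the action of $P$ on $P/Q$. The map $P/Q\to P/P_1$ has $s$ fibres of size $|T|$. Call a subset a *section* if it meets each fibre once. Each $T_i$ acts regularly on one fibre and trivially on the others, so $S$ permutes the $m$ sections transitively.

The $H$-orbit of the coset $Q$ is a section, because $H\cap Q=H\cap P_1$ and $H$ is transitive on $P/P_1$. The stabilizer of this section contains $H$ and has index $m$, so it equals $H$. Hence the stabilizer of any section is a conjugate of $H$, and we return one such stabilizer. ∎

## 7. *The algorithm*

*Proof of 1.1.* We may suppose that $n\ge2$. A *run* begins by choosing $m$ at random from $\{2,\ldots,n\}$ and setting $C=\operatorname{End}(V)$. It then proceeds in rounds. To *reduce by* a non-trivial normal subgroup $M$ of $\Gamma=G_C$ is to replace $C$ by $C^M$, apply the Clifford test, and begin a new round. A round is as follows.

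1. Apply Proposition 4.1 with $L=\Gamma$. In case (b), reduce by the subgroup found. In case (c), toss a coin: on heads reduce by $M$, and on tails continue.

2. If $M$ is abelian, apply Proposition 5.1. If it returns a normal subgroup, reduce by it. If it returns a candidate for $H$, go to step 6.

3. If $M$ is non-abelian and $C_\Gamma(M)=1$, go to step 5. Otherwise apply Proposition 4.1 with $L=C_\Gamma(M)$. In case (b), reduce by the subgroup found. In case (c), call the minimal normal subgroup $M'$ and toss a coin: on heads reduce by $M'$, and on tails continue.

4. Form the sum of the permutation representations found for $M$ and $M'$, and use it to compute $C_\Gamma(MM')$. If this is non-trivial, reduce by it.

5. Apply Proposition 6.1 to the permutation representation in hand, obtaining a candidate for $H$.

6. Apply Lemma 2.3 to the candidate, and end the run.

The run also ends whenever a subroutine produces a system. Every proposed system is checked directly against the generators. Wrong guesses may violate the hypotheses of later steps. We therefore abandon a run if an instruction cannot be carried out, or if it exceeds the polynomial time bound for runs with correct guesses.

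Suppose that $G$ is imprimitive, and fix a system as in Section 2. Consider a run in which $m$ is correct, no Monte Carlo subroutine errs, and each coin shows heads exactly when the subgroup concerned lies in $N$. We check that all reductions are by subgroups of $N$, so that $C$ remains compatible, and that each step has the input it requires.

This is clear for the reductions in steps 1 and 3. If the coin in step 1 shows tails, then $M\cap N=1$ by minimality, and so $N\le C_\Gamma(M)$. If $M$ is abelian, Proposition 5.1 applies.

Let $M$ be non-abelian. The kernel of a representation that is faithful on $M$ centralizes $M$. So if $C_\Gamma(M)=1$, then $N=1$ and the representation in hand is faithful, as step 5 requires.

If step 4 is reached, then also $M'\cap N=1$. The groups $\pi(M)$ and $\pi(M')$ are commuting minimal normal subgroups of $P$, and are distinct because the first is non-abelian. As $P$ is primitive, both are non-abelian, and their product is the socle and has trivial centralizer. Hence
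$$C_\Gamma(MM')=N.$$
The kernel of the sum of the two representations centralizes $MM'$, which has trivial centre. The sum is therefore faithful on $MM'$, and (A3) and (A4) compute the centralizer. Either we reduce by $N$, or $N=1$ and the sum is faithful on $\Gamma$. Again step 5 has the required input.

By Lemma 2.1, each reduction that does not yield a system at least halves $\dim_F C$. There are thus at most $2\log_2n+1$ rounds. Each uses at most two coins, so all the coins fall correctly with probability at least $n^{-4}/4$.

The guesses in Propositions 5.1 and 6.1 are made only in the last round. When they succeed, Lemma 2.3 gives a system. There are polynomially many calls to Monte Carlo subroutines, and we make their error probabilities so small that they reduce the chance of success by a factor of at most two.

A run therefore finds a system with probability at least $n^{-c''}$, for an absolute constant $c''$. We make $\lceil n^{c''}\ln(1/\varepsilon)\rceil$ independent runs, and report that $G$ is primitive if none succeeds. ∎

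## 8. *Consequences and final remarks*

*Proof of 1.2.* (a) If Theorem 1.1 gives a system, compute Schreier generators for the stabilizer of a block. The stabilizer is irreducible on that block, so we may repeat the procedure. There are at most $\log_2n$ repetitions. The product of the numbers of blocks is at most $n$, so we never have more than $n|X|$ generators. Transitivity of induction gives the result.

(b) Suppose that $V\otimes\bar F$ has a system with $m$ blocks, and let $W$ be a block with stabilizer $H$. Every Galois conjugate of the simple $H$-module $W$ is a composition factor of $V\otimes\bar F$ restricted to $H$. So there are at most $m$ such conjugates up to isomorphism. Since Schur indices over finite fields are trivial, $W$ is defined over $\mathbf F_{q^k}$ for some $k\le m$.

Spaces of homomorphisms commute with extension of scalars. Hence $V\otimes\mathbf F_{q^k}$ has an $H$-submodule of dimension $n/m$, whose translates form a system. Conversely, a system over a finite extension gives one over $\bar F$. It therefore suffices to apply Theorem 1.1 over $\mathbf F_{q^k}$ for $1\le k\le n$. ∎

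The exponent in our time bound is large, and the algorithm is not proposed as a practical replacement for [**12**]. Its error is one-sided: it certifies imprimitivity, but gives no certificate that a group is primitive. We do not know whether there is a Las Vegas or deterministic polynomial-time test.
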